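\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\odd}[1]{\lceil #1\rceil_{\mathrm o}}

\begin{document}

\title[Almost sure escape rates]{Almost sure escape rates for asymmetric locally self-interacting walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K35; Secondary: 60F15, 60F05}
\keywords{self-interacting random walk, local time, law of large numbers}

\begin{abstract}
We consider nearest neighbor walks on $\Z$ whose bias is a linear function of the nearby edge local times. Erschler, T\'oth and Werner proved that the walk driven by the negative second derivative of its local time satisfies $X_n\sim\sqrt{2n}$ with positive probability, and they asked for almost sure versions of such results. We show that this asymptotic holds almost surely and that the fluctuations are Gaussian of order $n^{1/4}$. More generally, for a family of finite range rules we prove almost sure escape at rate $\sqrt n$ or $\log n$, according to whether an explicit parameter equals or exceeds $1$.
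\end{abstract}

\maketitle

\section{Introduction and main results}

A locally self-interacting walk chooses each step according to how often it has crossed the edges near its current position. The walks considered here were introduced by Erschler, T\'oth and Werner \cite{ETW}. We refer to $\{z,z+1\}$ as the \emph{edge} $z$. For a nearest neighbor path $\{X_n\}_{n\ge0}$ on $\Z$ with $X_0=0$, let $\ell_n(z)$ be the number of crossings of the edge $z$, in either direction, in the first $n$ steps. Given real coefficients $a,b,p_1,\dots,p_J,f_1,\dots,f_I$, define the \emph{drive} at the site $x$ by
\begin{equation}\label{drive}
D_n(x)=a\,\ell_n(x)+b\Big(\ell_n(x-1)-\sum_{j=1}^Jp_j\,\ell_n(x-1-j)\Big)+\sum_{j=1}^If_j\,\ell_n(x+j).
\end{equation}
The law of the walk is determined by
\[
P(X_{n+1}=X_n+1\mid\cF_n)=F(D_n(X_n)),\qquad F(t)=\frac1{1+e^{-t}},
\]
where $\cF_n=\sigma(X_0,\dots,X_n)$. The rule is \emph{height invariant} if the coefficients of the local times in \eqref{drive} sum to zero. Our main example is the \emph{second derivative walk}, for which
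\begin{equation}\label{second}
D_n(x)=-\ell_n(x-2)+\ell_n(x-1)+\ell_n(x)-\ell_n(x+1).
\end{equation}

We study rules in which both edges adjacent to the walk push it to the right, while the edges further to the left pull it back.

\begin{asm}\label{asmsign}
$a,b,p_1>0$, and $p_j\ge0$ for all $j$.
\end{asm}

The rate of escape will be determined by the parameter
\[
m=\sum_{j=1}^Jp_j .
\]

\begin{asm}\label{asmm}
Either $m>1$, or $m=1$ and $a\le b$.
\end{asm}

When $J=1$ the coefficients $f_j$ may be arbitrary. For larger $J$ we restrict them.

\begin{asm}\label{asmf}
Either $J=1$, or the rule is height invariant and the $f_j$ are all non-negative or all non-positive.
\end{asm}

\noindent The rule \eqref{second} satisfies all three assumptions, with $J=1$ and $a=b=m=1$.

\subsection{Previous results}
Small changes in the coefficients can change the behavior of these walks completely; see \cite{ETW} for an overview.

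\textbf{Symmetric rules.} When $D_n(x)$ is a positive multiple of $\ell_n(x-1)-\ell_n(x)$ one obtains the true self-avoiding walk with bond repulsion, which lives on the scale $n^{2/3}$ \cite{Toth,TW,KMMP}. If a sufficiently strong attraction to the next pair of edges is added, the walk is trapped in a finite interval with positive probability \cite{Stuck}. Kious \cite{Kious} proved that, away from a sequence of critical parameters, this trapping is almost sure.

\textbf{Asymmetric rules.} It is shown in \cite[Section 3]{ETW} that the second derivative walk satisfies
\begin{equation}\label{posprob}
P\big(X_n\sim\sqrt{2n}\big)>0,
\end{equation}
and it is noted there that the same is true if the last term of \eqref{second} is replaced by any sum $\sum_jf_j\ell_n(x+j)$. For other coefficients, the same paper shows that the walk moves like a multiple of $\log n$ with positive probability.

\textbf{Almost sure statements.} Erschler, T\'oth and Werner conjecture that the behaviors they exhibit with positive probability are almost sure, and they list such improvements among their open problems \cite[Sections 1 and 4]{ETW}. We are not aware of an earlier almost sure result for their asymmetric walks.

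\subsection{Main results: almost sure rates of escape}
Let $T_x=\inf\{n\ge0:X_n=x\}$ and $\ell_\infty(x)=\lim_n\ell_n(x)$. We write $\Rightarrow$ for convergence in distribution and $\mathcal N(0,v)$ for a centered Gaussian variable of variance $v$.

\begin{thm}\label{th:main}
Suppose that Assumptions \ref{asmsign}--\ref{asmf} hold. Almost surely, $X_n\to\infty$ and $\max_{k\le n}X_k-X_n\le2$ for all large $n$. Moreover:
\begin{enumerate}
\item\label{logpart} If $m>1$, let $\lambda>1$ solve $\sum_jp_j\lambda^{-j}=1$. Almost surely there is a $W\in(0,\infty)$ such that
\[
\ell_\infty(x)\sim W\lambda^x\quad\text{and}\quad T_x\sim\frac{W\lambda^{x}}{\lambda(\lambda-1)}\quad\text{as }x\to\infty,
\]
and the sequence $X_n-\log_\lambda n$, $n\ge1$, is bounded.
\item\label{sqrtpart} If $m=1$, there are constants $\mu,\sigma>0$, depending only on $a$, $b$ and the $p_j$, such that almost surely $\ell_\infty(x)\sim\mu x$ and $X_n\sim\sqrt{2n/\mu}$. In addition,
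\[
\frac{X_n-\sqrt{2n/\mu}}{(2n/\mu)^{1/4}}\Rightarrow\mathcal N\Big(0,\frac{\sigma^2}{3\mu^2}\Big).
\]
If $J=1$ and $a=b$, then
\begin{equation}\label{constants}
\mu=1\quad\text{and}\quad\sigma^2=\frac{\sum_{k\text{ odd}}k^2e^{-bk^2/4}}{\sum_{k\text{ odd}}e^{-bk^2/4}}.
\end{equation}
\end{enumerate}
\end{thm}

In particular, the probability in \eqref{posprob} is equal to one.

\begin{cor}
The second derivative walk satisfies $X_n\sim\sqrt{2n}$ almost surely, and
\[
\frac{X_n-\sqrt{2n}}{(2n)^{1/4}}\Rightarrow\mathcal N(0,\sigma^2/3),
\]
where $\sigma^2$ is given by \eqref{constants} with $b=1$. Both statements remain true if the last term of \eqref{second} is replaced by an arbitrary finite sum $\sum_{j\ge1}f_j\ell_n(x+j)$.
\end{cor}

\begin{rem}
Part \ref{logpart} covers every rule on the four nearest edges with $a,b>0$ and $p_1>1$, which is an open set of rules. For example, the drive $\ell_n(x)+\ell_n(x-1)-2\ell_n(x-2)$ gives $X_n=\log_2n+O(1)$ almost surely.
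\end{rem}

\begin{rem}
We do not treat $m<1$, nor $m=1$ with $a>b$. We also do not treat rules in which some $p_j$ is negative, such as the fourth derivative rule mentioned in \cite{ETW}. Assumption \ref{asmf} is used only to handle the event $\{X_n\to-\infty\}$.
\end{rem}

The eventual motion of the walk is the one found in \cite{ETW}: it oscillates across one edge until the drive at the right endpoint changes sign, and then moves on to the next edge. The difficulty is to show that this motion always begins. The walk is not uniformly elliptic, so one cannot simply prescribe a few steps at each new maximum. For the rule \eqref{second}, for instance, the probability of stepping forward at the first visit to $x>0$ is of order $e^{-\ell_n(x-2)}$. It is also not clear in advance that the walk sets infinitely many new maxima.

We therefore allow the motion to begin anywhere in the range of the walk. To each site we attach a number, its \emph{reserve}, which measures how well an oscillation started there would survive the local times lying ahead of it. We show that the reserve at the position of the walk exceeds a fixed level infinitely often, whatever the walk does. At each such time the walk has a uniformly positive chance of building up a large reserve, and after that it escapes with high probability.

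The paper is organized as follows. Section \ref{sec:urn} studies the urn which describes the departures from a single site. Section \ref{sec:launch} introduces the reserve and proves that it almost surely becomes large. In Section \ref{sec:couple} we couple the subsequent walk with a sequence of urns. The two parts of Theorem \ref{th:main} are proved in Sections \ref{sec:log} and \ref{sec:sqrt}.

Assumptions \ref{asmsign}--\ref{asmf} are in force from now on. The letters $c$ and $C$ stand for positive constants which depend only on the coefficients and may differ between appearances. The constants $C_0,C_1,C_2$ keep their values.

\section{The urn at a single site}\label{sec:urn}

Describing a one-dimensional walk through the sequence of departures from each site is a standard method. It was used for self-repelling walks by T\'oth \cite{Toth}, and for excited random walks it leads to a branching process with migration \cite{BS,KZ}. Here the departures from different sites interact, and we will obtain such a description only after a random time.

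Fix $h\in\R$, and let $G_0,G_1,\dots$ be i.i.d.\ with distribution function $F$. The \emph{urn with parameter $h$} produces a sequence of left and right draws. If the first $t$ draws consist of $L$ left and $R$ right draws, the \emph{value} of the urn is
\[
d_t=b(1+2L-h)+2aR,
\]
and the next draw is right if and only if $G_t<d_t$. Each draw increases the value by at least $2(a\wedge b)$. Let $L_\infty$ be the total number of left draws, and set
\[
\Lambda=\Lambda(h)=1+2L_\infty,\qquad\Gamma=\sup\{|d_t|:|G_t|\ge|d_t|/2\},
\]
with $\sup\emptyset=0$. Given $g\ge1$, we call the urn \emph{early} while its value is below $-g$, and \emph{late} once its value is above $g$.

\begin{lem}\label{lem:phases}
Let $C_0=4+2/(a\wedge b)$. For all $h\in\R$ and $g\ge1$ we have $P(\Gamma>g)\le Ce^{-g/2}$. On the event $\{\Gamma\le g\}$ the following hold.
\begin{enumerate}[(i)]
\item An early urn draws left and a late urn draws right. These draws would not change if $d_t$ were replaced by any number within $|d_t|/2$ of it.
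\item If $R>C_0g$, then the urn is late and its last draw was right.
\item If the urn is not early, then $1+2L\ge h-C_0g$ and $0\le\Lambda-(1+2L)\le C_0g$. If it is late, then $\Lambda=1+2L$.
\item $\Lambda\ge h-C_0g$. If $h\ge1$, then also $\Lambda\le h+C_0g$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable $G_t$ is independent of $d_t$, and $P(|G_t|\ge s)\le2e^{-s}$. Since the values $d_t$ are at least $2(a\wedge b)$ apart,
\[
P(\Gamma>g)\le E\Big[\sum_t2e^{-|d_t|/2}\mathbf 1_{\{|d_t|>g\}}\Big]\le Ce^{-g/2}.
\]
On $\{\Gamma\le g\}$ we have $|G_t|<|d_t|/2$ whenever $|d_t|>g$, which gives (i). At most $1+g/(a\wedge b)$ draws are made while the urn is neither early nor late. At the first moment when it is not early we have $R=0$, and hence $1+2L\ge h-g/b$. At that moment either $L=0$ or $1+2L<h+2$. Statements (ii)--(iv) follow.
\end{proof}

We next identify the law of $\Lambda(h)$ for large $h$. Let $E_k,E_k'$, $k\ge0$, be independent exponential variables of mean one, and put
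\[
S=\sum_{k\ge0}e^{-2ak}E_k,\qquad S'=\sum_{k\ge0}e^{-2bk}E_k',\qquad\Theta=\frac{\log S-\log S'}{b}.
\]
Both $S$ and $S'$ have finite mean, and their densities are positive on $(0,\infty)$ and bounded by $1$. Thus $\Theta$ has a positive density, and $P(|\Theta|>t)\le Ce^{-bt}$. We write $\odd{t}$ for the smallest odd integer which is at least $t$.

\begin{lem}\label{lem:law}
\leavevmode
\begin{enumerate}[(i)]
\item For $h\ge1$, the total variation distance between the laws of $\Lambda(h)$ and $\odd{h+\Theta}$ is at most $Ce^{-ch}$.
\item If $a\le b$, there are $\varepsilon,s_0>0$ such that $E[e^{-s(\Lambda(h)-h)}]\le e^{-\varepsilon s}$ for all $h\in\R$ and $s\in[0,s_0]$.
\item If $a=b$ and $h$ is an odd integer, then $\odd{h+\Theta}-h$ takes the value $i\in2\Z$ with probability proportional to $e^{-b(i-1)^2/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Rubin's exponential embedding; see \cite{Davis}. Run two independent clocks with independent exponential waiting times. After $R$ rings the right clock has mean waiting time $e^{-2aR}$, and after $L$ rings the left clock has mean waiting time $e^{b(1+2L-h)}$. The order of the rings has the law of the sequence of draws, and the rings of the right clock accumulate at a time distributed as $S$.

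For odd $k\ge1$, we have $\Lambda\le k$ exactly when ring number $(k+1)/2$ of the left clock comes after this accumulation time. Therefore, with $S_k'=\sum_{j=0}^{(k-1)/2}e^{-2bj}E_j'$,
\[
P(\Lambda\le k)=P\big(S<e^{b(k-h)}S_k'\big),\qquad P(\odd{h+\Theta}\le k)=P\big(S<e^{b(k-h)}S'\big).
\]
These identities also hold for $k=-1$, with $S'_{-1}=0$. Since the density of $S$ is at most $1$,
\begin{equation}\label{cdf}
0\le P(\odd{h+\Theta}\le k)-P(\Lambda\le k)\le e^{b(k-h)}E[S'-S_k']\le Ce^{-bh}.
\end{equation}
The two laws thus differ by at most $Ce^{-bh}$ at each point of $[1,2h]$. As $P(\odd{h+\Theta}\notin[1,2h])\le Ce^{-bh}$, this proves (i).

By \eqref{cdf}, $\Lambda(h)-h$ stochastically dominates $\zeta_h=\odd{h+\Theta}-h$. If $a\le b$, then $S$ stochastically dominates $S'$, so $E[\Theta]\ge0$. The function $h\mapsto E[\zeta_h-\Theta]$ is continuous, periodic and positive, and hence $\inf_hE[\zeta_h]>0$. Since $|\zeta_h|\le|\Theta|+2$, we get $E[e^{-s\zeta_h}]\le1-cs+Cs^2$ for small $s\ge0$, uniformly in $h$. This gives (ii).

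If $a=b$, then $d_t=b(1-h)+2bt$, so the draws are independent. With $q=e^{-2b}$, Euler's identity shows that $E[z^{L_\infty}]$ is proportional to
\[
\prod_{t\ge0}\big(1+ze^{b(h-1)}q^t\big)=\sum_{N\ge0}\frac{z^Ne^{b(hN-N^2)}}{(1-q)\cdots(1-q^N)}.
\]
For $i=1+2N-h$ we have $hN-N^2=h^2/4-(i-1)^2/4$. The denominators converge to a positive limit as $N\to\infty$. Letting $h\to\infty$ through odd integers, we see that $\Lambda(h)-h$ converges to the law in (iii). The law of $\zeta_h$ is the same for all odd $h$, so (iii) follows from (i).
\end{proof}

\section{Building up a reserve}\label{sec:launch}

By \eqref{drive}, one crossing of the edge $w$ changes the drive as follows:
\begin{equation}\label{effect}
\begin{array}{c|cccc}
\text{site}&w-j&w&w+1&w+1+j\\ \hline
\text{change}&f_j&a&b&-bp_j
\end{array}
\qquad(j\ge1).
\end{equation}
Let $u_k$ be the renewal sequence of the probability vector $(p_j/m)$. That is, $u_k=0$ for $k<0$, $u_0=1$, and $u_k=\sum_j(p_j/m)u_{k-j}$ for $k\ge1$. Since $p_1>0$, each $u_k$ with $k\ge0$ is positive, and by the renewal theorem $u_k$ has a positive limit. Hence
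\[
0<u_*:=\inf_{k\ge0}u_k\le\sup_{k\ge0}u_k=1.
\]

\begin{defn}
For sites $y<z$ let
\[
A_n(y,z)=-\sum_{i=y+1}^zu_{z-i}D_n(i),\qquad A_n(y)=\inf_{z>y}A_n(y,z).
\]
We call $A_n(y)$ the \emph{reserve} at $y$. A time $n$ is \emph{favorable} if $A_n(X_n)\ge-bm$. For $K\ge1$, the \emph{launch time} is
\[
\tau_K=\inf\{n\ge0:\ D_n(X_n)\ge K\text{ and }A_n(X_n)\ge K\}.
\]
\end{defn}

The reserve is finite because $D_n$ has finite support. Two properties follow directly from \eqref{effect} and the definition.
\begin{enumerate}
\item[(R1)] A crossing of an edge $w\le y-1$ does not decrease $A(y)$. If $w=y-1$, it increases $A(y)$ by at least $bp_1u_*$.
\item[(R2)] If $x\le y$ and $D_n(i)\le0$ for all $x<i\le y$, then $A_n(x)\ge\min\{0,A_n(y)\}$.
\end{enumerate}

\begin{prop}\label{pr:launch}
For every $K\ge1$, $P(\tau_K<\infty)=1$.
\end{prop}

The proof rests on two lemmas.

\begin{lem}\label{lem:often}
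Almost surely there are infinitely many favorable times.
\end{lem}

\begin{lem}\label{lem:chance}
For every $K\ge1$ there is a $\gamma_K>0$ such that, for all $n$, $P(\tau_K<\infty\mid\cF_n)\ge\gamma_K$ on the event that $n$ is favorable.
\end{lem}

By L\'evy's zero-one law, $P(\tau_K<\infty\mid\cF_n)$ converges almost surely to the indicator of $\{\tau_K<\infty\}$. The lemmas show that the limit is almost surely non-zero, and Proposition \ref{pr:launch} follows. We now prove the lemmas.

\begin{proof}[Proof of Lemma \ref{lem:often}]
We distinguish three cases according to the value of $\limsup_nX_n$.

Suppose that $\limsup_nX_n=\infty$. At the first visit to a site $y>0$ no edge $z\ge y$ has been crossed. Then $D_n(i)\le0$ for all $i>y$, so this time is favorable.

Suppose that $\limsup_nX_n=y\in\Z$. The walk eventually stays in $(-\infty,y]$ and crosses the edge $y-1$ infinitely often. By (R1), $A_n(y)\to\infty$, so all but finitely many visits to $y$ are favorable.

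It remains to consider the event $\{X_n\to-\infty\}$. We use a martingale built from changing resistances, a device which goes back to Davis \cite{Davis}; see also \cite{ABGK}. Let
\[
V_n(z)=\sum_{i>z}D_n(i),\qquad r_n(z)=e^{V_n(z)}.
\]
From $x$ the walk steps right with probability $r_n(x-1)/(r_n(x-1)+r_n(x))$. A crossing of the edge $w$ changes $V(w)$ by $b(1-m)$, and for $k\ge1$ it changes $V(w+k)$ by $-b\sum_{j\ge k}p_j$. Since $m\ge1$,
\begin{equation}\label{mono}
\text{a crossing of the edge $w$ does not increase $r(z)$ for any $z\ge w$.}
\end{equation}

Fix $N$, and work on $\{X_N<0\}$ up to the first return to $0$ after time $N$. Put $U_n=\sum_{z=X_n}^{-1}r_n(z)$. Define $Y_N=U_N$ and
\[
Y_{n+1}-Y_n=\begin{cases}r_n(X_n-1)&\text{if }X_{n+1}=X_n-1,\\-r_n(X_n)&\text{if }X_{n+1}=X_n+1.\end{cases}
\]
The stopped process $Y$ is a martingale. By \eqref{mono}, $U_{n+1}-U_n\le Y_{n+1}-Y_n$, so $Y_n\ge U_n\ge0$. Thus $Y$ converges almost surely, and its increments tend to zero. Since $N$ is arbitrary, almost surely on $\{X_n\to-\infty\}$,
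\begin{equation}\label{Vdown}
V_n(X_n-1)\to-\infty\quad\text{along the times $n$ at which the walk steps left.}
\end{equation}

Assume first that $J=1$. Then $u_k=1$ for $k\ge0$, and $A_n(y,z)=V_n(z)-V_n(y)$. Let $v_n=\min_{z\ge X_n}V_n(z)$. By \eqref{mono} and \eqref{Vdown} we have $\inf_nv_n=-\infty$, so $v_{n+1}<v_n$ for infinitely many $n$. Take such an $n$, and let $w$ be the edge crossed between times $n$ and $n+1$. This crossing lowers $V(w+1)$ by $bm$ and leaves $V(z)$ unchanged for $z\ge w+2$. The minimum $v_{n+1}$ is therefore attained at $w$ or $w+1$. If it is attained at $X_{n+1}$, then $n+1$ is favorable. Otherwise $X_{n+1}=w$, the minimum is attained at $X_n=w+1$, and
\[
V_n(z)-V_n(w+1)=V_{n+1}(z)-V_{n+1}(w+1)-bm\ge-bm\quad\text{for all }z\ge w+2.
\]
In that case $n$ is favorable.

Under the other alternative in Assumption \ref{asmf} we show that $P(X_n\to-\infty)=0$. Height invariance gives $V_n(z)=-\sum_{i\le z}D_n(i)$. If all $f_j\le0$, then $V_n(z)\ge0$ as long as no edge $z'\le z$ has been crossed. This contradicts \eqref{Vdown} at the steps which set a new minimum. If all $f_j\ge0$, consider a site $x<0$. As long as $x-1$ has not been reached, the drive at the $k$-th visit to $x$ is at least $a(2k-1)$. Given the past at time $T_x$, the walk therefore never reaches $x-1$ with probability at least $\prod_{k\ge1}F(a(2k-1))>0$. Hence $\inf_nX_n>-\infty$ almost surely.
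\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chance}]
Condition on $\cF_n$, suppose that $n$ is favorable, and let $y=X_n$. Put $M=\max\{b,|a+\sum_jf_j|\}$ and
\[
\rho=\inf\{k\ge n:D_k(X_k)\ge-M\}.
\]
We first show that $\rho$ is favorable with probability at least $1-e^{-M}$.

Before time $\rho$ each step goes right with probability at most $F(-M)$, so $\exp(MX_{k\wedge\rho})$, $k\ge n$, is a supermartingale. Its convergence forces $X_k\to-\infty$ almost surely on $\{\rho=\infty\}$. However, $I+1$ consecutive left steps from a new minimum lead to a site with drive $a+\sum_jf_j\ge-M$. So at each new minimum before $\rho$, the conditional probability that $\rho$ occurs within $I+1$ steps is at least $2^{-I-1}$. It follows that $\rho<\infty$ almost surely. By optional stopping, with probability at least $1-e^{-M}$ the walk stays in $(-\infty,y]$ during $[n,\rho]$.

On this event let $x=X_\rho$, and consider a site $i$ with $x<i\le y$. At the last visit to $i$ before $\rho$ the drive at $i$ was below $-M$. The next step crossed the edge $i-1$ and raised this drive by $b$. The remaining steps crossed only edges $w\le i-2$, and did not raise it. Hence $D_\rho(i)\le0$. By (R1) and (R2), $A_\rho(x)\ge-bm$, so $\rho$ is favorable.

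Now let $K'=(K+bm)/u_*$. From time $\rho$ on, we require the walk to cross the edge $x$ back and forth until it stands at $x+1$ with drive at least $K'$. Each round trip raises the drive at $x$ by $2a$ and the drive at $x+1$ by $2b$. The prescribed path is therefore finite, and its conditional probability is at least
\[
\prod_{i\ge0}F(-M+2ai)\prod_{i\ge0}F(-K'+2bi)>0.
\]
Suppose that it has $k$ steps. For $z>x+1$, \eqref{effect} and the renewal equation give
\begin{align*}
A_{\rho+k}(x+1,z)&=A_\rho(x+1,z)+bmk\,u_{z-x-1}\\
&=A_\rho(x,z)+u_{z-x-1}\big(D_\rho(x+1)+bmk\big)\\
&\ge-bm+u_{z-x-1}D_{\rho+k}(x+1)\ \ge\ K.
\end{align*}
Since also $K'\ge K$, we have $\tau_K\le\rho+k$.
\end{proof}

\section{A branching-like process after the launch time}\label{sec:couple}

Fix a large $K$, write $\tau=\tau_K$ and $y=X_\tau$, and condition on $\cF_\tau$. We generate the rest of the walk from i.i.d.\ variables $G_{x,t}$ with distribution function $F$. Departure number $t+1$ from $x$, counted from time $\tau$, goes right if and only if $G_{x,t}$ is smaller than the current drive.

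At each site $x\ge y$ we also run an urn, using the same variables $(G_{x,t})_{t\ge0}$. The urn at $y$ has parameter $1-D_\tau(y)/b$, so that its initial value is $D_\tau(y)$. The other parameters are defined recursively. Let $Z_x=0$ for $x<y$. For $x\ge y$, give the urn at $x+1$ the parameter
\begin{equation}\label{hdef}
h_x=\sum_jp_jZ_{x-j}-\frac{D_\tau(x+1)}b,
\end{equation}
let $Z_x$ be the resulting value of $\Lambda$, and put $\xi_x=Z_x-h_x$. Note that $h_x$ is independent of the variables used by the urn at $x+1$.

The sequence $Z_x$ resembles a branching process with mean offspring number $m$ and migration $\xi_x$. We will show that with high probability it counts the crossings of the edges after time $\tau$. For $x\ge y$ let
\[
g_x=(K+x-y)^{1/2}.
\]

\begin{prop}\label{pr:couple}
There are a constant $C_1>0$ and deterministic numbers $\varepsilon_K\to0$ such that, for all large $K$, the following hold on an event $\mathcal E_K$ with $P(\mathcal E_K\mid\cF_\tau)\ge1-\varepsilon_K$.
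\begin{enumerate}[(a)]
\item $h_x\ge C_1g_x^2$ and $|\xi_x|\le C_0g_{x+1}$ for all $x\ge y$.
\item $X_n\to\infty$, and $\ell_\infty(x)=\ell_\tau(x)+Z_x$ for all $x$. Also $\max_{\tau\le k\le n}X_k\le X_n+2$ for all $n\ge\tau$.
\item $\big|T_x-\tau-\sum_{z=y}^{x-2}Z_z\big|\le1+C_0g_x$ for all large $x$.
\end{enumerate}
\end{prop}

Since $K$ is arbitrary, part (b) proves the first assertion of Theorem \ref{th:main}.

\subsection{Growth of the branching-like process}
We begin with part (a). Let $\Gamma_x$ be the variable $\Gamma$ of the urn at $x$, and let $\mathcal G=\{\Gamma_x\le g_x\text{ for all }x\ge y\}$. By Lemma \ref{lem:phases},
\[
P(\mathcal G^c\mid\cF_\tau)\le C\sum_{k\ge0}e^{-\sqrt{K+k}/2},
\]
which tends to zero as $K\to\infty$.

Put $\eta_x=\xi_x+(1-1/m)\sum_jp_jZ_{x-j}$. Then
\[
Z_x=\sum_j\frac{p_j}mZ_{x-j}+\eta_x-\frac{D_\tau(x+1)}b,\qquad x\ge y,
\]
and solving this renewal equation gives $Z_x=b^{-1}A_\tau(y,x+1)+\sum_{i=y}^xu_{x-i}\eta_i$. Since $A_\tau(y)\ge K$ and $\eta_x\ge\xi_x$, we obtain
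\begin{equation}\label{hlower}
h_x\ge\frac Kb+\sum_{i=y}^{x-1}u_{x-i}\eta_i.
\end{equation}

Suppose that $m=1$, so that $\eta_i=\xi_i$ and $a\le b$. Applying Lemma \ref{lem:law}(ii) to one urn after another, and then Markov's inequality, we get
\[
P\Big(h_{y+k}<\frac K{2b}+\frac{\varepsilon u_*k}2\ \Big|\ \cF_\tau\Big)\le\exp\Big(-\frac{s_0K}{2b}-\frac{\varepsilon s_0u_*k}2\Big).
\]
With $C_1=\min\{1/(2b),\varepsilon u_*/2\}$, the bound $h_x\ge C_1g_x^2$ therefore holds for all $x\ge y$ outside an event of probability at most $Ce^{-cK}$.

Suppose that $m>1$, and let $C_1=\min\{1/(2b),u_*\}$. We show by induction that $h_x\ge C_1g_x^2$ on $\mathcal G$. For $x=y$ this is clear from \eqref{hlower}. On $\mathcal G$ we have $\xi_i\ge-C_0g_{i+1}$ for all $i\ge y$. If the bound holds at $y,\dots,x-1$ and $K$ is large, then for $y<i<x$,
\[
\eta_i\ge-C_0g_{i+1}+\Big(1-\frac1m\Big)p_1\big(C_1g_{i-1}^2-C_0g_i\big)\ge1.
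\]
Hence \eqref{hlower} gives $h_x\ge K/b-C_0g_{y+1}+u_*(x-y-1)\ge C_1g_x^2$.

In both cases we take $\mathcal E_K=\mathcal G\cap\{h_x\ge C_1g_x^2\text{ for all }x\ge y\}$. Its probability is as claimed, and the bound on $|\xi_x|$ follows from Lemma \ref{lem:phases}(iv).

\subsection{The walk follows the urns}
We now prove (b) and (c). We show by induction on time that, on $\mathcal E_K$, every step after $\tau$ agrees with the corresponding draw. A site $x\ge y$ is called early or late if its urn is, with $g=g_x$.

Suppose that the steps agree with the draws up to time $n$. The site $y$ is late from the start, because $D_\tau(y)\ge K>g_y$. So the walk has stayed in $[y,\infty)$. Let $L(z)$ and $R(z)$ be the numbers of left and right steps from $z$ between times $\tau$ and $n$, let $\ell'=\ell_n-\ell_\tau$, and let $x=X_n$. Then $L(z+1)\le R(z)$ for $z\ge y$, and
\[
\ell'(z)=\begin{cases}0&z<y,\\1+2L(z+1)&y\le z<x,\\2R(z)&z\ge x.\end{cases}
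\]
Put $C_2=C_1/4$. By part (a) and Lemma \ref{lem:phases}(ii)--(iii), for large $K$ and every $z>y$,
\begin{equation}\label{order}
z\text{ is not early}\ \Longrightarrow\ R(z-1)\ge L(z)\ge C_2g_z^2\ \Longrightarrow\ z-1\text{ is late}.
\end{equation}
Iterating, if $z$ is not early then all the sites $y,\dots,z-1$ are late.

Let $d$ be the current value of the urn at $x$. By \eqref{drive} and \eqref{hdef},
\[
D_n(x)-d=e_1+e_2,
\]
where
\[
e_1=b\sum_jp_j\big(Z_{x-1-j}-\ell'(x-1-j)\big),\qquad e_2=\sum_jf_j\,\ell'(x+j).
\]

Consider $e_1$, which vanishes if $x\le y+1$. If $x\ge y+2$, the site $x-1$ has made a right step and so is not early. The sites $y,\dots,x-2$ are then late, and Lemma \ref{lem:phases}(iii) gives
\begin{equation}\label{behind}
\ell'(z)=Z_z\ \text{ for }z\le x-3,\qquad0\le Z_{x-2}-\ell'(x-2)\le C_0g_x.
\end{equation}
Thus $|e_1|\le Cg_x$. Moreover, if $e_1\ne0$ then $x-1$ is not late. In that case $x$ is early by \eqref{order}, so $R(x)=0$. Also $L(x)\le R(x-1)\le C_0g_x$. Hence
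\[
e_1\ne0\ \Longrightarrow\ d\le b(1+2C_0g_x-h_{x-1})\le-cg_x^2.
\]

Next consider $e_2$. The last step from $x+1$, if there was one, went left. So $L(x+2)\le R(x+1)\le C_0g_{x+1}$ by Lemma \ref{lem:phases}(ii). By \eqref{order} the site $x+2$ is early, and therefore
\begin{equation}\label{ahead}
R(z)=0\quad\text{for all }z\ge x+2.
\end{equation}
Thus $e_2=2f_1R(x+1)$ and $|e_2|\le Cg_x$. If $e_2\ne0$, then $x+1$ is not early. By \eqref{order}, $x$ is then late and $R(x)\ge C_2g_x^2$. Lemma \ref{lem:phases}(iii) now gives
\[
e_2\ne0\ \Longrightarrow\ d\ge2aR(x)-bC_0g_x\ge cg_x^2.
\]

For large $K$ we conclude that either $D_n(x)=d$, or else $|d|>g_x$ and $|D_n(x)-d|\le|d|/2$. By Lemma \ref{lem:phases}(i), in both cases the next step agrees with the next draw. This completes the induction.

After time $\tau$ the walk stays in $[y,\infty)$ and crosses each edge $z$ at most $Z_z$ times, so $X_n\to\infty$. The rest of (b) follows from \eqref{behind} and \eqref{ahead}. For large $x$ we have $T_x>\tau$, and at time $T_x$ the edge $x-1$ has been crossed once. Summing \eqref{behind} at this time gives (c). \qed

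\section{Logarithmic escape}\label{sec:log}

We prove part \ref{logpart} of Theorem \ref{th:main}. Let $m>1$. Since $\varepsilon_K\to0$, it suffices to prove the assertions on $\mathcal E_K$. For large $x$ we have $\ell_\tau(x)=D_\tau(x+1)=0$. Hence $\ell_\infty(x)=Z_x$, and $w_x=\lambda^{-x}Z_x$ satisfies
\begin{equation}\label{renew}
w_x=\sum_jp_j\lambda^{-j}w_{x-j}+\lambda^{-x}\xi_x.
\end{equation}
The weights $p_j\lambda^{-j}$ form an aperiodic probability vector, and $\sum_x\lambda^{-x}|\xi_x|<\infty$ by Proposition \ref{pr:couple}(a). By the renewal theorem, $w_x$ converges to a finite limit $W$.

To see that $W>0$, note that Proposition \ref{pr:couple}(a) gives $Z_x\ge cx$ and $|\xi_x|\le C\sqrt x$ for all large $x$. If $x_0$ is large enough, induction in \eqref{renew} shows that for all $x\ge x_0$,
\[
w_x\ge\min_{1\le j\le J}w_{x_0-j}-\sum_{i\ge x_0}\lambda^{-i}|\xi_i|\ge\lambda^{-x_0}\big(cx_0-C\sqrt{x_0}\big)>0.
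\]
Proposition \ref{pr:couple}(c) now yields $T_x\sim W\lambda^{x-2}/(1-\lambda^{-1})$. It follows that $\max_{k\le n}X_k-\log_\lambda n$ is bounded. By part (b) of the proposition, so is $X_n-\log_\lambda n$. \qed

\section{Square root escape}\label{sec:sqrt}

We prove part \ref{sqrtpart} of Theorem \ref{th:main}. Let $m=1$. Choose an $\cF_\tau$-measurable site $x_1>y+J$ such that $\ell_\tau(x)=D_\tau(x+1)=0$ for all $x\ge x_1$. Let $\Theta_x$, $x\ge x_1$, be i.i.d.\ copies of $\Theta$, and define
\[
\tilde Z_x=Z_x\ \text{ for }x<x_1,\qquad\tilde Z_x=\odd{\textstyle\sum_jp_j\tilde Z_{x-j}+\Theta_x}\ \text{ for }x\ge x_1.
\]
Couple $Z$ and $\tilde Z$ maximally at each step for as long as they agree. By Lemma \ref{lem:law}(i) and Proposition \ref{pr:couple}(a),
\begin{equation}\label{tilde}
P\big(\mathcal E_K\cap\{\tilde Z=Z\}\big)\ge1-\varepsilon_K-C\sum_{k\ge0}e^{-c(K+k)}.
\end{equation}
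The right side tends to $1$ as $K\to\infty$.

\subsection{The increments}
Let $\delta_x=\tilde Z_x-\tilde Z_{x-1}$ and $q_j=\sum_{i>j}p_i$. Since $m=1$, for $x\ge x_1$ the increment $\delta_x$ is the smallest even integer which is at least
\[
\Theta_x-\sum_{j=1}^{J-1}q_j\delta_{x-j}.
\]
Thus $\boldsymbol\delta_x=(\delta_x,\dots,\delta_{x-J+1})$ is a Markov chain on $(2\Z)^J$ whose transition probabilities depend only on $a$, $b$ and the $p_j$. It is irreducible and aperiodic because $\Theta$ has a positive density.

We can write $\boldsymbol\delta_x=B\boldsymbol\delta_{x-1}+(\zeta_x,0,\dots,0)$, where $|\zeta_x|\le|\Theta_x|+2$. The non-zero eigenvalues of the matrix $B$ are the reciprocals of the zeros of
\[
Q(s)=1+\sum_{j=1}^{J-1}q_js^j=\frac{1-\sum_jp_js^j}{1-s}.
\]
As $p_1>0$, the only solution of $\sum_jp_js^j=1$ in the closed unit disk is $s=1$. Also $Q(1)>0$. So $B$ has spectral radius less than $1$, and in a suitable norm it is a contraction with ratio $\kappa<1$.

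For small $s>0$ the function $\Phi(v)=e^{s\|v\|}$ therefore satisfies
\[
E[\Phi(\boldsymbol\delta_x)\mid\boldsymbol\delta_{x-1}=v]\le C\Phi(v)^\kappa,
\]
which is at most $\Phi(v)/2$ outside a finite set. For an irreducible aperiodic countable chain with this drift condition, every function whose square is bounded by a multiple of $\Phi$ obeys the strong law of large numbers and the functional central limit theorem, from any initial state \cite[Chapter 17]{MT}. Hence there are constants $\mu$ and $\sigma\ge0$ such that
\begin{equation}\label{fclt}
\frac{\tilde Z_x}x\to\mu\ \text{ a.s.},\qquad\Big(\frac{\tilde Z_{\lfloor xt\rfloor}-\mu xt}{\sqrt x}\Big)_{0\le t\le1}\Rightarrow(\sigma\mathcal B_t)_{0\le t\le1},
\end{equation}
where $\mathcal B$ is a standard Brownian motion. The random starting site $x_1$ and initial state do not affect these limits, since we may condition on them.

By \eqref{tilde} and Proposition \ref{pr:couple}(a), $\liminf_x\tilde Z_x/x\ge C_1$ with positive probability, so $\mu>0$. The variance $\sigma^2$ is a positive multiple of the second moment of $\sum(\delta_x-\mu)$ over one excursion of the chain from the zero vector. With positive probability this excursion has length one, and the sum then equals $-\mu$. Thus $\sigma>0$.

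If $J=1$ and $a=b$, the $\delta_x$, $x\ge x_1$, are i.i.d.\ with the law in Lemma \ref{lem:law}(iii). That law is symmetric about $1$, and \eqref{constants} follows.

\subsection{The position of the walk}
Summing in \eqref{fclt} shows that $\sum_{z=y}^{x-2}\tilde Z_z\sim\mu x^2/2$ almost surely, and that
\[
x^{-3/2}\Big(\sum_{z=y}^{x-2}\tilde Z_z-\frac{\mu x^2}2\Big)\Rightarrow\sigma\int_0^1\mathcal B_t\,dt.
\]
The limit is centered Gaussian with variance $\sigma^2/3$. Now apply \eqref{tilde} and Proposition \ref{pr:couple}(b)--(c), and let $K\to\infty$. Since $\mu$ and $\sigma$ do not depend on $K$, we find that almost surely $\ell_\infty(x)\sim\mu x$ and $T_x\sim\mu x^2/2$, and that
\begin{equation}\label{Tclt}
\frac{T_x-\mu x^2/2}{x^{3/2}}\Rightarrow\mathcal N(0,\sigma^2/3).
\end{equation}

Let $X_n^*=\max_{k\le n}X_k$ and $s_n=\sqrt{2n/\mu}$. Inverting the asymptotics of $T_x$ gives $X_n^*\sim s_n$ almost surely. For fixed $t\in\R$ and $x=\lceil s_n+t\sqrt{s_n}\rceil$, we have $(n-\mu x^2/2)/x^{3/2}\to-\mu t$. By \eqref{Tclt},
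\[
P\big(X_n^*\ge s_n+t\sqrt{s_n}\big)=P(T_x\le n)\longrightarrow P\big(\mathcal N(0,\sigma^2/3)\le-\mu t\big).
\]
Therefore $(X_n^*-s_n)/\sqrt{s_n}\Rightarrow\mathcal N(0,\sigma^2/(3\mu^2))$. Almost surely $X_n^*-X_n\le2$ for all large $n$, so both conclusions hold for $X_n$ as well. This completes the proof of Theorem \ref{th:main}. \qed

\begin{thebibliography}{KMMP26}

\bibitem[ABGK20]{ABGK}
G.~Amir, I.~Benjamini, O.~Gurel-Gurevich and G.~Kozma.
Random walk in changing environment.
\emph{Stochastic Process. Appl.} 130 (2020), 7463--7482.

\bibitem[BS08]{BS}
A.-L.~Basdevant and A.~Singh.
On the speed of a cookie random walk.
\emph{Probab. Theory Related Fields} 141 (2008), 625--645.

\bibitem[Dav90]{Davis}
B.~Davis.
Reinforced random walk.
\emph{Probab. Theory Related Fields} 84 (1990), 203--229.

\bibitem[ETW12a]{ETW}
A.~Erschler, B.~T\'oth and W.~Werner.
Some locally self-interacting walks on the integers.
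In \emph{Probability in Complex Physical Systems}, Springer, 2012. arXiv:1011.1102.

\bibitem[ETW12b]{Stuck}
A.~Erschler, B.~T\'oth and W.~Werner.
Stuck walks.
\emph{Probab. Theory Related Fields} 154 (2012), 149--163.

\bibitem[Kio16]{Kious}
D.~Kious.
Stuck walks: a conjecture of Erschler, T\'oth and Werner.
\emph{Ann. Probab.} 44 (2016), 883--923.

\bibitem[KMMP26]{KMMP}
E.~Kosygina, L.~Mar\^ech\'e, T.~Mountford and J.~Peterson.
Functional limit theorems for self-interacting random walks.
arXiv:2610.28935, 2026.

\bibitem[KZ13]{KZ}
E.~Kosygina and M.~P.~W.~Zerner.
Excited random walks: results, methods, open problems.
\emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.

\bibitem[MT09]{MT}
S.~Meyn and R.~L.~Tweedie.
\emph{Markov Chains and Stochastic Stability}, second edition.
Cambridge University Press, 2009.

\bibitem[T\'ot95]{Toth}
B.~T\'oth.
The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems.
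\emph{Ann. Probab.} 23 (1995), 1523--1556.

\bibitem[TW98]{TW}
B.~T\'oth and W.~Werner.
The true self-repelling motion.
\emph{Probab. Theory Related Fields} 111 (1998), 375--452.

\end{thebibliography}

\end{document}
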